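\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\title{Explicit Cycles for Borel's Regulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbf{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}{Example}

\begin{document}

\maketitle

\begin{abstract}
\noindent For every $n\ge1$ and every root of unity $t$ we give a finite formula for a $(2n+1)$-cycle in the bar resolution of $GL_{n+1}(\Q(t))$, and we evaluate the Karoubi--Hamida integral on it exactly. The cycles yield a basis of $K_{2n+1}(F)\otimes\Q$ for every cyclotomic field $F$, and the matrix size $n+1$ is the least possible. A variant with integer matrices yields a generator of each $K_{4k+1}(\Z)\otimes\Q$. The elements of $K_3(F)$ proposed for this purpose by Choo, Mannan, S\'anchez-Garc\'ia and Snaith are shown to be torsion. We also give a series which evaluates the integral on arbitrary matrices, in polynomial time for fixed $n$.
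\end{abstract}

\section{Introduction}

Let $F$ be a number field and $n\ge1$. The Borel regulator $R_n(F)$ is the covolume of the lattice obtained by sending $K_{2n+1}(F)$ to $H_{2n+1}(GL(F))$ and pairing with the Borel class at each infinite place. To work from this definition one needs two things: cycles in the bar resolution of $GL(F)$ on which the Borel class does not vanish, and a way of evaluating the class on them.

Choo, Mannan, S\'anchez-Garc\'ia and Snaith \cite{CMSS} took up both problems. They expanded the Karoubi--Hamida integral $\varphi$, which represents the Borel class, as a power series. For $n=1$ and $F$ cyclotomic they also produced by computer cycles representing elements $z_u\in K_3(F)$, and left open when these form a basis modulo torsion. We show that they never do: every $z_u$ is torsion (Theorem \ref{thm:torsion}).

Our main result (Theorem \ref{thm:main}) supplies cycles which do work, in every odd degree $2n+1\ge3$. For each root of unity $t$ we write down a cycle $Z_n(t)$ of $GL_{n+1}(\Q(t))$ with
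\[
\varphi(Z_n(t))=\frac{(2n+1)!}{(n!)^2}\left(\Li_{n+1}(t)+(-1)^n\Li_{n+1}(t^{-1})\right),\qquad \Li_s(z)=\sum_{k\ge1}\frac{z^k}{k^s}.
\]
Smaller matrices cannot be used. We obtain a basis of $K_{2n+1}(F)\otimes\Q$ for all $n$ and all cyclotomic $F$, with explicit Hurewicz images and a closed formula for the covolume (Theorem \ref{thm:covolume}). For even $n$ we also obtain a cycle of $GL_{(n+1)(2n+1)}(\Z)$ on which the Borel class is non-zero.

Elements of $K$-theory with such regulators go back to Beilinson \cite{Be}, and Kerr and Yang \cite{KY} represented them by higher Chow cycles. Borel and Yang \cite{BY} proved by automorphic methods that the classes come from $GL_{n+1}(F)$, without exhibiting cycles. For $n=1$ there are concrete descriptions through the Bloch group and through pictures \cite{IK}. In higher degrees the closest work concerns wheel graphs. Brown and Schnetz \cite{BS} showed that these give non-zero \emph{locally finite} cycles for $GL_{n+1}(\Z)$ when $n$ is even. Patzt and Willwacher \cite{PW}, building on \cite{BCGP}, showed that they give generators in the rational homology of the delooping $BK(\Z)$. On the dual side, Kupers, Rudenko and Sierra \cite{KRS} have found polylogarithmic \emph{cocycles} for all the Borel classes. We know of no earlier formula, valid for all $n$, for cycles in the homology of the general linear group itself.

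The construction has two stages. We start from Goncharov's special configuration of $2n+2$ vectors \cite{Go}, which for $t=1$ is the wheel. The bases contained in it form a chain whose boundary consists of block triangular matrices. We then close this chain up (Section \ref{sec:cycles}), using an explicit homotopy between block triangular and block diagonal matrices (Section \ref{sec:homotopy}). In Section \ref{sec:evaluate} we reduce $\varphi(Z_n(t))$ to a single integral and compute it. Appendix \ref{app} treats arbitrary matrices. It gives a series for $\varphi$ which, unlike that of \cite{CMSS}, needs no norm hypothesis and has polynomial cost.

Our cycles have rational coefficients, and in general we do not obtain a $\Z$-basis of $K_{2n+1}(F)$ modulo torsion; for $n=1$ the discrepancy is computed in Corollary \ref{cor:index}. The method covers all abelian fields (Remark \ref{rmk:abelian}), but it does not give a basis for a general number field. The matrix size over $\Z$ is not claimed to be optimal.

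\section{Elements in the $K$-theory of a cyclotomic field}

We first fix notation (\S\ref{ss:borel}) and dispose of the elements $z_u$ (\S\ref{ss:torsion}). We then state the main theorem (\S\ref{ss:main}) and draw its consequences (\S\ref{ss:covolume}). Throughout,
\[
n\ge1,\qquad m=n+1,\qquad d=2n+1,
\]
rings are commutative, and chains and homology have coefficients in $\Q$.

\subsection{The Borel class}\label{ss:borel}

For a set $X$ let $C_p(X)=\Q[X]^{\otimes(p+1)}$, with basis the tuples $(x_0,\dots,x_p)$ and the usual boundary $\partial$. For a group $G$ let $B_p(G)$ be the coinvariants of $C_p(G)$ under left translation. Thus $[g_1|\cdots|g_p]$ is the class of $(1,g_1,\dots,g_1\cdots g_p)$, and $B_*(H)\subset B_*(G)$ for a subgroup $H$.

For a positive definite hermitian matrix of functions $\nu$ put $\omega(\nu)=\Tr(\nu^{-1}\dd\nu)^d$. This form is closed and additive on block sums. It is unchanged by $\nu\mapsto g\nu g^*$ for constant invertible $g$, and by multiplying $\nu$ by a positive function. Set
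\begin{equation}\label{eq:phi}
\varphi(h_0,\dots,h_d)=\int_{\Delta^d}\omega(x_0h_0+\dots+x_dh_d),
\end{equation}
where the standard simplex is oriented by $\dd x_1\cdots\dd x_d$. We evaluate $\varphi$ on $(g_0,\dots,g_d)\in B_d(GL(\C))$ by taking $h_i=g_ig_i^*$. By Hamida \cite{Ha} this cocycle represents the Borel class up to a non-zero factor depending only on $n$, and we use it as our normalization.

The Amitsur--Levitzki theorem \cite{AL} says that
\begin{equation}\label{eq:AL}
\vartheta^{2n}=0\quad\text{for every square matrix $\vartheta$ of 1-forms of size at most $n$.}
\end{equation}

A cycle determines an element of $K$-theory as follows. Write $Z^{\oplus s}$ for the image of a chain $Z$ under $g\mapsto g\oplus\dots\oplus g$, with $s$ summands.

\begin{lem}\label{lem:hurewicz}
Let $Z\in B_d(GL_N(R))$ be a cycle. Then
\[
\sum_{s=1}^d\frac{(-1)^{s-1}}{s}\binom ds Z^{\oplus s}
\]
represents the Hurewicz image of a unique element of $K_d(R)\otimes\Q$. After any homomorphism $R\to\C$, the cocycle $\varphi$ takes the same value on it as on $Z$.
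\end{lem}

\begin{proof}
By the Milnor--Moore theorem, the Hurewicz map identifies $K_{>0}(R)\otimes\Q$ with the primitives of $H_*(GL(R))$, and these generate it freely as a graded commutative algebra. The $s$-fold block sum acts by $s^i$ on a product of $i$ primitives. For $1\le i\le d$ the number $\sum_{s=1}^d(-1)^{s-1}\binom ds s^{i-1}$ is $1$ if $i=1$ and $0$ otherwise. This proves the first claim, and also the second, since $\varphi(Z^{\oplus s})=s\,\varphi(Z)$.
\end{proof}

\subsection{The elements $z_u$}\label{ss:torsion}

We recall the definition in \cite[\S2.2]{CMSS}. Let $A=\Z[x,x^{-1}]$, $a=\diag(x,x^{-1},1)$ and $b=\diag(-x,1,-x^{-1})$. Let $Y_1$ be an integral 3-chain of the elementary group $E(A)$ with boundary $[a|b]-[b|a]$, and put
\[
Y_2=\sum_{r=0}^{q-1}\left([a^r|a|b]-[a^r|b|a]+[b|a^r|a]\right).
\]
For a primitive $q^{\rm th}$ root of unity $u\in F$, the element $z_u\in K_3(F)$ has Hurewicz image $(qY_1-Y_2)|_{x=u}$. The absolute determinant of the regulators of the $z_u$ is denoted there by $V_1(F)$.

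\begin{thm}\label{thm:torsion}
Every $z_u$ is torsion. Hence $V_1(F)=0$ for every cyclotomic field $F=\Q(e^{2\pi i/q})$, $q\ge3$.
\end{thm}

\begin{proof}
Let $M\subset GL_3(A)$ be the group of monomial matrices. Then $H_2(M)=(\Lambda^2\Q^3)_{S_3}=0$, because each standard basis vector of $\Lambda^2\Q^3$ is negated by a transposition. So $[a|b]-[b|a]=\partial Y$ for some $Y\in B_3(M)$.

Since $K_i(A)=K_i(\Z)\oplus K_{i-1}(\Z)$, the groups $K_1(A),K_2(A),K_3(A)$ have ranks $1,0,0$. By the Milnor--Moore theorem $H_3(GL(A))=0$, so $Y_1-Y$ is a boundary. The rational Hurewicz image of $z_u$ is therefore represented by $(qY-Y_2)|_{x=u}$. This is a cycle of the finite group $M|_{x=u}$, hence a boundary. As the Hurewicz map is rationally injective, $z_u$ is torsion.
\end{proof}

In particular the numerical estimate $0.02$ for $q=3$ in \cite[Appendix B]{CMSS} is not the true value; see also Remark \ref{rmk:jacobian}.

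\subsection{Cycles in every odd degree}\label{ss:main}

Let $t\in\C$ be a root of unity. Put $A_t=\Z[t,(1-t)^{-1}]$ if $t\ne1$, and $A_1=\Z$. Note that $A_t=\Z[t]$ when the order of $t$ has two distinct prime factors. Write
\[
c_n=\frac{(2n+1)!}{(n!)^2},\qquad \mathcal L_n(t)=\Li_{n+1}(t)+(-1)^n\Li_{n+1}(t^{-1}).
\]

\begin{thm}\label{thm:main}
Let $n\ge1$ and let $t$ be any root of unity.
\begin{itemize}
\item[(i)] Formula \eqref{eq:Z} below defines a cycle $Z_n(t)\in B_{2n+1}(GL_{n+1}(A_t[\frac12]))$ such that
\[
\varphi(\sigma Z_n(t))=c_n\,\mathcal L_n(\sigma t)\quad\text{for every embedding }\sigma\colon\Q(t)\to\C.
\]
\item[(ii)] The same formula, followed by a restriction of scalars, gives a cycle of $GL_{(n+1)(2n+1)}(A_t)$ with the same values.
\item[(iii)] The cocycle $\varphi$ vanishes on $GL_n(\C)$, so the size $n+1$ in (i) cannot be reduced when the value is non-zero.
\end{itemize}
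\end{thm}

Part (iii) is the well-known consequence of \eqref{eq:AL}. The proof of (i) and (ii) occupies Sections \ref{sec:homotopy} to \ref{sec:evaluate}.

\begin{cor}
Let $n$ be even. The cycle of (ii) for $t=1$ lies in $GL_{(n+1)(2n+1)}(\Z)$ and has value $2c_n\zeta(n+1)$. Through Lemma \ref{lem:hurewicz} it gives a generator of $K_{2n+1}(\Z)\otimes\Q$.
\end{cor}

\begin{proof}
The value is non-zero, and the space has dimension one by Borel \cite{Bo}.
\end{proof}

\subsection{The covolume}\label{ss:covolume}

Let $F=\Q(\xi)$ with $\xi=e^{2\pi i/q}$ and $q\ge3$, and let $\pm v_1,\dots,\pm v_l$ be the units modulo $q$. Let $z_{n,k}\in K_{2n+1}(F)\otimes\Q$ be the element attached to $Z_n(\xi^{v_k})$ by Lemma \ref{lem:hurewicz}. We identify a character $\chi$ modulo $q$ with the associated primitive character, of conductor $f_\chi$.

\begin{thm}\label{thm:covolume}
The elements $z_{n,1},\dots,z_{n,l}$ form a basis of $K_{2n+1}(F)\otimes\Q$. The matrix of values of $\varphi$ on them, at the embeddings $\xi\mapsto\xi^{v_j}$, has absolute determinant
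\[
c_n^{\,l}\prod_{\chi(-1)=(-1)^n}\Big(q^{-n}f_\chi^{\,n+1/2}\,|L(n+1,\chi)|\prod_{p\mid q}|1-\chi(p)p^n|\Big).
\]
\end{thm}

\begin{proof}
The matrix is $c_n(\mathcal L_n(\xi^{v_jv_k}))_{j,k}$. If $\chi(-1)=(-1)^n$ then
\[
\sum_k\mathcal L_n(\xi^{v_jv_k})\chi(v_k)=\overline{\chi}(v_j)\,S_\chi,\qquad S_\chi=\sum_{a\in(\Z/q)^\times}\chi(a)\Li_{n+1}(\xi^a),
\]
so the absolute determinant is $c_n^l\prod|S_\chi|$. Remove the condition that $a$ is a unit by M\"obius inversion, and apply the relation $\sum_{w^r=z}\Li_{n+1}(w)=r^{-n}\Li_{n+1}(z)$. This gives
\[
S_\chi=(f_\chi/q)^n\prod_{p\mid q}(1-\chi(p)p^n)\sum_{a\bmod f_\chi}\chi(a)\Li_{n+1}(e^{2\pi ia/f_\chi}).
\]
The last sum is $L(n+1,\overline\chi)$ times a Gauss sum of modulus $f_\chi^{1/2}$. The formula follows. None of its factors vanishes, so the $z_{n,k}$ are independent, and the space has dimension $l$ by \cite{Bo}.
\end{proof}

For $n=1$ the known cases of Lichtenbaum's conjecture determine the ratio to $R_1(F)$. Let $F^+$ be the maximal real subfield of $F$.

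\begin{cor}\label{cor:index}
The covolume of the lattice spanned by the $qz_{1,k}$, divided by that of $K_3(F)$, equals
\[
2^l\,\frac{|K_2(\mathcal O_F)|}{|K_2(\mathcal O_{F^+})|}\prod_{\chi\ \mathrm{odd}}\ \prod_{p\mid q}|1-\chi(p)p|.
\]
\end{cor}

\begin{proof}
On $SL_2(\C)$ Beilinson's regulator is $\pm i$ times hyperbolic volume \cite{Du}, while evaluating $\omega$ on the Pauli matrices shows that $\varphi$ is $\pm12i$ times it. So Beilinson's regulator is $\pm\varphi/12$. Measure covolumes with $\varphi/24\pi i$. For an abelian field $k$ with $r_1$ real and $r_2$ complex places, \cite[\S2.1]{BdJ} then gives
\[
|\zeta_k^*(-1)|=2^{r_1+r_2}\,\frac{|K_2(\mathcal O_k)|}{|K_3(k)_{\rm tors}|}\operatorname{covol}K_3(k).
\]
Here $|K_3(k)_{\rm tors}|=2^{r_1}w_2(k)$ with $w_2(k)=|H^0(k,\Q/\Z(2))|$, and $w_2(F)=w_2(F^+)$. Dividing the formula for $F$ by that for $F^+$, we get
\[
\prod_{\chi\ \mathrm{odd}}|L'(-1,\chi)|=2^l\,\frac{|K_2(\mathcal O_F)|}{|K_2(\mathcal O_{F^+})|}\operatorname{covol}K_3(F).
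\]
Now use Theorem \ref{thm:covolume} and the functional equation $|L'(-1,\chi)|=f_\chi^{3/2}|L(2,\chi)|/4\pi$.
\end{proof}

For example, if $q=3$ the ratio is $1$, so $3Z_1(\xi)$ gives a generator of $K_3(F)$ modulo torsion.

\begin{remark}\label{rmk:abelian}
For a subfield $F_0\subset F$, restriction of scalars on matrices induces the transfer $K_{2n+1}(F)\to K_{2n+1}(F_0)$, which is rationally onto. Thus we get explicit cycles spanning $K_{2n+1}(F_0)\otimes\Q$ for every abelian field $F_0$.
\end{remark}

\section{Homotopies in the bar resolution}\label{sec:homotopy}

Over a ring with enough units, a group of block triangular matrices has the homology of its block diagonal subgroup; see Quillen \cite{Qu} and Nesterenko and Suslin \cite{NS}. We need a formula for the corresponding chain homotopy.

\subsection{Joins and products}

Any linear map $\Q[X]\to\Q[Y]$ preserving the sum of the coefficients induces a chain map $C_*(X)\to C_*(Y)$. Write $x*y$ for the concatenation of tuples, extended bilinearly. If we regard the empty tuple as a chain of degree $-1$, equal to the boundary of each vertex, then
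\begin{equation}\label{eq:join}
\partial(x*y)=\partial x*y+(-1)^{\deg x+1}x*\partial y.
\end{equation}

\begin{lem}\label{lem:theta}
Let $f,g\colon C_*(X)\to C_*(Y)$ be chain maps which send vertices to vertices, and put
\[
\theta_{f,g}(x_0,\dots,x_p)=\sum_{i=0}^p(-1)^if(x_0,\dots,x_i)*g(x_i,\dots,x_p).
\]
Then $\partial\theta_{f,g}+\theta_{f,g}\partial=g-f$.
\end{lem}

\begin{proof}
Apply \eqref{eq:join} to each summand. The terms in which one of the two copies of $x_i$ is deleted telescope to $g-f$. The others add up to $-\theta_{f,g}\partial$.
\end{proof}

Let $\times\colon C_p(X)\otimes C_{p'}(Y)\to C_{p+p'}(X\times Y)$ be the Eilenberg--Zilber shuffle product. It is a chain map, given by a signed sum over lattice paths in which exactly one coordinate advances at each step. Composing it with the iterated Alexander--Whitney map gives a chain map $\operatorname{sd}_r\colon C_*(X)\to C_*(X^{r+1})$,
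\begin{equation}\label{eq:sd}
\operatorname{sd}_r(x_0,\dots,x_p)=\sum_{0\le p_1\le\dots\le p_r\le p}(x_0,\dots,x_{p_1})\times(x_{p_1},\dots,x_{p_2})\times\dots\times(x_{p_r},\dots,x_p).
\end{equation}

\subsection{Splitting block triangular matrices}

\begin{df}
A \emph{weight system} on a ring $R$ consists of elements $b_1,\dots,b_k\in R$ and finitely many pairs $(\mathbf r_s,\kappa_s)\in\Z_{\ge0}^k\times\Q$ such that
\begin{itemize}
\item[(i)] each $\mathbf r_s\cdot(b_1,\dots,b_k)$ is a unit of $R$;
\item[(ii)] $\sum_s\kappa_sf(\mathbf r_s)=f(0)$ for every rational polynomial $f$ of degree at most $2n$.
\end{itemize}
\end{df}

Fix a weight system on $R$ and let $G=GL_m(R)$. For $1\le j\le n$ let $P_j\subset G$ be the group of matrices
\[
g=\begin{pmatrix}g'&U(g)g''\\0&g''\end{pmatrix},\qquad g'\in GL_j(R),\quad g''\in GL_{m-j}(R).
\]
We use $(g',U(g),g'')$ as coordinates on $P_j$. Let $\epsilon_j$ be the idempotent endomorphism $g\mapsto g'\oplus g''$. For $J\subset\{1,\dots,n\}$ let $P_J=\bigcap_{j\in J}P_j$, with $P_\emptyset=G$. The $\epsilon_j$ with $j\in J$ preserve $P_J$ and commute on it.

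Let $\mathbf r=(r_1,\dots,r_k)$ be one of the $\mathbf r_s$. Let $a_1,\dots,a_r$ be the list consisting of $r_1$ copies of $b_1$, then $r_2$ copies of $b_2$, and so on, and let $a=\sum a_i\in R^\times$. Define $M_{\mathbf r}\colon P_j^{r+1}\to P_j$ in coordinates by
\[
M_{\mathbf r}(g_0,\dots,g_r)=\Big(a^{-1}g_0',\ a^{-1}\sum_{i=1}^ra_iU(g_i),\ g_0''\Big).
\]
Since $U(\gamma g)=U(\gamma)+\gamma'U(g)\gamma''^{-1}$, this map commutes with left translation by $P_j$. Hence
\[
\psi_{\mathbf r}=M_{\mathbf r}\circ\operatorname{sd}_r\qquad\text{and}\qquad\Theta_j=\sum_s\kappa_s\,\theta_{\psi_{\mathbf r_s},\mathrm{id}}
\]
are well defined on $B_*(P_j)$. They preserve $B_*(P_J)$ whenever $j\in J$.

\begin{prop}\label{prop:split}
On $B_p(P_j)$ with $p\le2n$ we have $\partial\Theta_j+\Theta_j\partial=1-\epsilon_j$.
\end{prop}

\begin{proof}
We have $\sum\kappa_s=1$. By Lemma \ref{lem:theta} it is therefore enough to show that $\sum_s\kappa_s\psi_{\mathbf r_s}=\epsilon_j$ on $B_p(P_j)$.

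Left translation by $aI_j\oplus I_{m-j}$ removes both factors $a^{-1}$ from $M_{\mathbf r}$. Consider one summand of \eqref{eq:sd}, with its factors numbered $0,\dots,r$. Let $I$ be the set of $i\ge1$ for which the $i^{\rm th}$ factor has positive degree, so that $|I|\le p$. A factor $i\ge1$ outside $I$ adds the same matrix to the coordinate $U$ of every vertex, and a further left translation removes it. What remains depends only on the degrees of the surviving factors and on the list $(a_i)_{i\in I}$.

The number of sets $I$ which use $i_1$ of the copies of $b_1$, $i_2$ of the copies of $b_2$, and so on, is a product of binomial coefficients. Hence
\[
\psi_{\mathbf r}=\sum_{i_1+\dots+i_k\le p}\binom{r_1}{i_1}\cdots\binom{r_k}{i_k}\chi_{i_1,\dots,i_k},
\]
with operators $\chi_{i_1,\dots,i_k}$ independent of $\mathbf r$. The term with $I=\emptyset$ is $\chi_{0,\dots,0}=\epsilon_j$. Property (ii) of a weight system completes the proof.
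\end{proof}

\subsection{Examples}

\begin{ex}
If $d!$ is invertible in $R$, take $k=1$, $b_1=1$, $\mathbf r_s=s$ and $\kappa_s=(-1)^{s-1}\binom ds$ for $1\le s\le d$. This is the simplest choice over a field of characteristic zero.
\end{ex}

\begin{ex}\label{ex:two}
If $2$ is invertible, take $k=1$, $b_1=1$, $\mathbf r_s=2^s$ and
\[
\sum_s\kappa_sx^s=\prod_{i=1}^{2n}\frac{x-2^i}{1-2^i}.
\]
\end{ex}

\begin{ex}\label{ex:pisot}
Let $R$ be an algebra over $\Z[\eta]$, where $\eta^d=\eta^{d-1}+\dots+\eta+1$. This equation has one root $\eta_1>1$, and its other roots $\eta_2,\dots,\eta_d$ lie inside the unit circle \cite{Bra}. In particular it is irreducible.

No product of between $1$ and $2n$ roots, repetitions allowed, equals $1$. Indeed, suppose $\prod\eta_i^{e_i}=1$. After a Galois conjugation we may assume that $e_1$ is the largest exponent. As $\prod|\eta_i|=1$, we get $\prod_{i>1}|\eta_i|^{e_1-e_i}=1$. So the $e_i$ are all equal, and $d$ divides their sum.

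Take $k=d$ and $b_i=\eta^{i-1}$. Multiplication by $\eta$ has a non-negative integer matrix $W$ in this basis. Let $\mathbf r_s=W^s(1,0,\dots,0)^{\mathsf T}$, the coordinate vector of the unit $\eta^s$. Let $Q$ be the characteristic polynomial of $f\mapsto f\circ W$, acting on polynomials of degree at most $2n$ without constant term. We have just seen that $Q(1)\ne0$. By the Cayley--Hamilton theorem, $\sum\kappa_sx^s=Q(x)/Q(1)$ defines a weight system.
\end{ex}

\section{Constructing the cycles}\label{sec:cycles}

We first define chains which depend only on $n$ (\S\ref{ss:universal}). We then substitute matrices into them (\S\ref{ss:config}) and remove the boundary (\S\ref{ss:closing}).

\subsection{The universal chains}\label{ss:universal}

Let $E=\{0,\dots,d\}$ and let $\Omega$ be the set of orderings $\pi=(\pi(0),\dots,\pi(d))$ of $E$. A \emph{flag} of length $k\ge0$ is a sequence $\bS=(S_1\subsetneq\dots\subsetneq S_k)$ of non-empty proper subsets of $E$. Let $\Omega_\bS$ be the set of orderings having every $S_i$ as an initial segment, and let $o_\bS\in\Q[\Omega]$ be their average.

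\begin{df}
Define $X(\bS)\in C_{d-k}(\Omega_\bS)$ by descending induction on $k$. If $k=d$ then $\Omega_\bS=\{\pi\}$ and $X(\bS)=\sgn(\pi)\,(\pi)$. Otherwise
\[
X(\bS)=o_\bS*\sum_{\bS'}(-1)^{k+i}X(\bS'),
\]
where $\bS'$ runs over the flags obtained by inserting one set into $\bS$, and $i$ is the position of that set in $\bS'$.
\end{df}

These are the faces of the permutohedron, barycentrically subdivided. For $k<d$, and for any permutation $\tau$ of $E$, we have
\begin{equation}\label{eq:X}
\partial X(\bS)=\sum_{\bS'}(-1)^{k+i}X(\bS'),\qquad X(\tau\bS)=\sgn(\tau)\,\tau X(\bS).
\end{equation}
The second identity is clear by induction, and holds for $k=d$ too. The first follows from \eqref{eq:join} once the sum is known to be a cycle. For $k=d-1$ the sum is a difference of two vertices. For smaller $k$ its boundary vanishes by induction, because the two orders of inserting two sets give opposite signs.

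\subsection{The configuration of vectors}\label{ss:config}

Let $t$ be a root of unity and $\mu$ the finite group generated by $-1$ and $t$. Define $u_a\in\C^m$ for $a\in\Z$ by taking $u_1,u_3,\dots,u_d$ to be the standard basis and requiring
\begin{equation}\label{eq:u}
u_{a+2m}=t\,u_a\quad\text{for all }a,\qquad u_a=u_{a+1}-u_{a-1}\quad\text{for even }a.
\end{equation}
We identify $E$ with $\Z/2m$. For $S\subset E$ let $\langle S\rangle$ be the span of the $u_a$ with $a\in S$, and let $\rk S$ be its dimension.

\begin{lem}\label{lem:config}
\begin{itemize}
\item[(i)] Any $m$ independent vectors among the $u_a$ form a matrix in $GL_m(A_t)$.
\item[(ii)] For each $a\in E$ there are a transposition $\tau$ of $E\setminus\{a\}$ and $\gamma\in GL_m(\Z[t])$ such that $\gamma u_b\in\mu\,u_{\tau b}$ for all $b\in E\setminus\{a\}$.
\item[(iii)] If $0<\rk S<m$, there are distinct $b,c\in E\setminus S$ such that $u_b$ and $u_c$ agree modulo $\langle S\rangle$ up to a factor in $\mu$.
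\end{itemize}
\end{lem}

\begin{proof}
(i) The vectors of even index in $E$ have determinant $\pm(1-t^{-1})$. Suppose instead that an even index $a$ is not used. Up to powers of $t$, the vectors are then among $u_{a+1},\dots,u_{a+2m-1}$. In the basis $u_{a+1},u_{a+3},\dots,u_{a+2m-1}$ each of them has at most one entry $1$, at most one entry $-1$, and no other non-zero entry. Such a matrix has determinant $0$ or $\pm1$.

(ii) If $a$ is odd, let $\gamma$ send $u_a$ to $u_{a-2}+u_{a+2}-u_a$ and fix the other basis vectors. It exchanges $u_{a-1}$ and $u_{a+1}$. If $a$ is even, let $\gamma$ send $u_{a+1}$ to $u_{a+3}-u_{a+1}$ and fix the other basis vectors. It exchanges $u_{a+1}$ and $u_{a+2}$. In both cases the remaining $u_b$ with $b\ne a$ in $E$ are fixed.

(iii) Suppose some triple $\{a-1,a,a+1\}$ with $a$ even meets $S$ exactly once. Then its other two members will do, by \eqref{eq:u}. So assume there is no such triple; then $S$ contains an odd index. Let $b,b+2,\dots,c$ be the maximal string of odd indices containing it whose vectors lie in $\langle S\rangle$. The string has fewer than $m$ terms. Neither $u_{c+1}$ nor $u_{c+2}$ lies in $\langle S\rangle$, so $c\notin S$ by our assumption. Similarly $b\notin S$. As the string meets $S$, it follows that $b\ne c$ in $E$. Both $u_b$ and $u_c$ are zero modulo $\langle S\rangle$.
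\end{proof}

Given $\pi\in\Omega$, go through $u_{\pi(0)},\dots,u_{\pi(d)}$ and keep each vector which is not in the span of its predecessors. The vectors kept, in this order, are the columns of a matrix $g_\pi\in GL_m(A_t)$. Put
\[
\rho(\pi)=\frac1{|\mu|^m}\sum_{\zeta_1,\dots,\zeta_m\in\mu}\big(g_\pi\diag(\zeta_1,\dots,\zeta_m)\big)\in\Q[GL_m(A_t)].
\]

\subsection{Removing the boundary}\label{ss:closing}

Let $R$ be an $A_t$-algebra with a weight system, and $G=GL_m(R)$. Then $\rho$ induces a chain map $C_*(\Omega)\to B_*(G)$. If $\pi$ begins with $S$, the first $\rk S$ columns of $g_\pi$ span $\langle S\rangle$. Hence $\rho X(\bS)\in B_*(P_j)$ whenever $\bS$ has a member of rank $j\le n$.

Let $\Lambda$ be the exterior algebra over $\Q$ on $e_1,\dots,e_m$, and $\delta$ its odd derivation with $\delta e_j=1$. On $\Lambda\otimes B_*(G)$ we have the differential
\[
D(e\otimes x)=\delta e\otimes x+(-1)^{\deg e}e\otimes\partial x.
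\]
Write $e_J$ for the increasing product of the $e_j$ with $j\in J$. Consider the subcomplexes
\[
T=\bigoplus_{J\subset\{1,\dots,n\}}e_J\otimes B_*(P_J),\qquad T'=\bigoplus_{J\subset\{1,\dots,n\}}e_J\otimes\{x\in B_*(P_J):\epsilon_jx=0\text{ for all }j\in J\}.
\]
Define an element of total degree $d$ by
\[
\Pi=\sum_k\Pi_k,\qquad\Pi_k=\sum_{\bS\text{ of length }k}e_{\rk S_1}\cdots e_{\rk S_k}\otimes\rho X(\bS).
\]

\begin{lem}\label{lem:Pi}
The element $\Pi$ is a cycle of $T'$.
\end{lem}

\begin{proof}
Let $\bS'$ arise from $\bS$ by an insertion in position $i$. The pair contributes $e_{\rk S_1}\cdots e_{\rk S_k}\otimes\rho X(\bS')$ to $D\Pi$ with sign $(-1)^{i-1}$ through $\delta$, and with sign $(-1)^i$ through $\partial$, by \eqref{eq:X}. So $D\Pi=0$.

Next we show that the terms involving $e_m$ cancel. Fix a proper subset $S$ of rank $m$, and consider the flags with largest member $S$ and the orderings $\pi$ beginning with $S$. If $|E\setminus S|\ge2$, let $\tau$ exchange two elements outside $S$; then $\rho(\tau\pi)=\rho(\pi)$. If $S=E\setminus\{a\}$, take $\tau$ and $\gamma$ from Lemma \ref{lem:config}(ii); then $\rho(\tau\pi)=\gamma\rho(\pi)$. In both cases $\tau$ permutes these flags and preserves the ranks of their members, and $\rho X(\tau\bS)=-\rho X(\bS)$ in $B_*(G)$ by \eqref{eq:X}. So their total contribution is zero, and $\Pi\in T$.

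Finally let $j\le n$. A non-zero term involving $e_j$ comes from a flag with exactly one member $S$ of rank $j$. Fix $S$, and let $\tau$ exchange the indices $b,c$ of Lemma \ref{lem:config}(iii). It preserves the ranks of all subsets and all supersets of $S$. If $\pi$ begins with $S$, then $g_\pi$ and $g_{\tau\pi}$ have the same first $j$ columns, and their other columns agree modulo $\langle S\rangle$ up to $\mu$. Therefore $\epsilon_j\rho X(\tau\bS)=-\epsilon_j\rho X(\bS)$. So $\epsilon_j$ kills the coefficient in $\Pi$ of each $e_J$ with $j\in J$.
\end{proof}

For $J\ne\emptyset$ define $H$ on the $J$-component of $T'$ by
\[
H(e_J\otimes x)=(-1)^{|J|}\,e_J\otimes\prod_{j\in J}(1-\epsilon_j)\,\Theta_{\min J}(x)\ \in T'.
\]

\begin{df}
We set
\begin{equation}\label{eq:Z}
Z=\sum_{k=0}^n(-\delta H)^k\,\Pi_k\ \in B_d(GL_m(R)).
\end{equation}
When $R=A_t[\frac12]$, with the weight system of Example \ref{ex:two}, we write $Z=Z_n(t)$.
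\end{df}

\begin{prop}\label{prop:cycle}
The chain $Z$ is a cycle, and it is homologous to $\Pi$ in $T$.
\end{prop}

\begin{proof}
Put $Y_n=\Pi_n$ and $Y_{k-1}=\Pi_{k-1}-\delta HY_k$, so that $Y_0=Z$. We show by descending induction that $\Pi_0+\dots+\Pi_{k-1}+Y_k$ is a cycle of $T'$ homologous to $\Pi$. For $k=n$ this is Lemma \ref{lem:Pi}. Suppose it holds for some $k\ge1$. Looking at exterior degree $k$, we see that the coefficients of $Y_k$ are $\partial$-cycles. They have degree $d-k\le2n$, so Proposition \ref{prop:split} gives $DHY_k=Y_k+\delta HY_k$. Subtracting this boundary yields the statement for $k-1$.
\end{proof}

\section{Evaluating the Borel class}\label{sec:evaluate}

We extend $\varphi$ to semidefinite matrices (\S\ref{ss:semidefinite}), reduce $\varphi(Z)$ to its value on one tuple (\S\ref{ss:reduction}), and compute that value (\S\ref{ss:integral}).

\subsection{The integral for semidefinite matrices}\label{ss:semidefinite}

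Let $\mathcal H$ be the set of non-zero positive semidefinite hermitian $m\times m$ matrices. For $h_0,\dots,h_d\in\mathcal H$ define $\varphi$ by \eqref{eq:phi} if $\sum h_i$ is definite, and as $0$ otherwise. Versions of the next lemma are in \cite{Go} and, for graphs, in \cite{Br}. We prove the form that we need.

\begin{lem}\label{lem:cocycle}
The integral converges absolutely, and $\varphi$ is a $GL_m(\C)$-invariant cocycle on $C_*(\mathcal H)$. It vanishes on linearly dependent tuples.
\end{lem}

\begin{proof}
Invariance is clear. If the $h_i$ are dependent, then $\nu/\Tr\nu$ takes values in a manifold of dimension less than $d$, so $\omega(\nu)=0$.

Now take $h_0,\dots,h_p\in\mathcal H$ with definite sum, and $\nu=\sum x_ih_i$. Cut $\Delta^p$ into sectors according to the order of the coordinates. It is enough to describe the sector $x_0\ge\dots\ge x_p$. On it write $x_i/x_0=(s_1\cdots s_i)^2$ with $0<s_j\le1$. Let $V_i$ be the image of $h_0+\dots+h_i$, with $V_{-1}=0$, and let $W_i=V_i\cap V_{i-1}^\perp$. Let $N$ act on $W_i$ by the scalar $s_1\cdots s_i$, and put
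\[
k_i=(s_1\cdots s_i)^2N^{-1}h_iN^{-1},\qquad k=\sum_ik_i,\qquad Q_j=k^{-1}\sum_{i\ge j}k_i.
\]
As $h_i$ is supported on $V_i$, each $k_i$ is polynomial in $s$. Moreover $k$ is definite on the closed cube $[0,1]^p$. For a null vector of $k$ is killed by every $k_i$, and since $h_i$ is definite on $W_i$, its components in $W_0,W_1,\dots$ vanish in turn. So the $Q_j$ are smooth on the closed cube, and
\[
\omega(\nu)=\Tr\Big(2\sum_{j=1}^pQ_j\frac{\dd s_j}{s_j}\Big)^d.
\]

On the face $s_j=0$, the matrix $k_i$ is supported on $V_{j-1}$ for $i<j$ and on $V_{j-1}^\perp$ for $i\ge j$. There all the $Q_i$ are block diagonal, and $Q_j$ is the projection onto $V_{j-1}^\perp$. The antisymmetrized trace of $Q_j$ and $2n$ other $Q_i$ is then a multiple of the antisymmetrized trace of $2n$ matrices on $V_{j-1}^\perp$. This is zero, because a cycle of length $2n$ is an odd permutation. Hence the poles cancel, and $\omega(\nu)$ is smooth on the closed cube. For $p=d$ this proves convergence.

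For $p=d+1$ apply Stokes' theorem to each cube. The faces $s_j=1$ cancel between adjacent sectors. Consider a face $s_j=0$. If $V_{j-1}\ne\C^m$, both blocks have size at most $n$, and the form restricts to zero by \eqref{eq:AL}. If $V_{j-1}=\C^m$, then $Q_i=0$ on the face for $i\ge j$, and the form restricts to zero unless $j=p$. The faces that remain are exactly the sectors of those facets of $\Delta^p$ whose matrices have definite sum. This is the cocycle identity. If $h_0+\dots+h_{d+1}$ is not definite, every term of that identity is zero.
\end{proof}

\subsection{Reduction to a single simplex}\label{ss:reduction}

\begin{prop}\label{prop:reduction}
For $R=\C$ and any weight system, $\varphi(Z)=\varphi(u_0u_0^*,\dots,u_du_d^*)$.
\end{prop}

\begin{proof}
For $1\le j\le m$ and $g\in G$ let $f(j,g)=g(I_j\oplus0)g^*\in\mathcal H$. Define a functional on the degree $d$ part of $T$ by
\[
\hat\varphi(e_{j_1}\cdots e_{j_k}\otimes x)=\varphi\big(f((j_1,\dots,j_k,m)\times x)\big),\qquad j_1<\dots<j_k.
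\]
For $k=0$ it is $\varphi$. The boundary of $(j_1,\dots,j_k,m)\times x$ consists of the terms corresponding to $D$, together with $\pm(j_1,\dots,j_k)\times x$ if $k\ge1$. For $x\in C_*(P_J)$, the map $f$ sends this extra term to matrices supported on $\C^{j_k}\ne\C^m$, on which $\varphi$ is zero. By Lemma \ref{lem:cocycle}, $\hat\varphi$ is a cocycle on $T$. So $\varphi(Z)=\hat\varphi(\Pi)$ by Proposition \ref{prop:cycle}.

Consider the following chain, whose vertices are pairs $(S,\pi)$, and two maps from such pairs to $\mathcal H$:
\[
\Sigma=\sum_\bS(S_1,\dots,S_k,E)\times X(\bS),\qquad f_1(S,\pi)=f(\rk S,g_\pi),\qquad f_2(S,\pi)=u_{\max S}u_{\max S}^*.
\]
The averaging over $\mu$ does not affect $f$. If two of $S_1,\dots,S_k,E$ have the same rank, every tuple in the corresponding term of $f_1\Sigma$ has a repeated entry. Hence $\hat\varphi(\Pi)=\varphi(f_1\Sigma)$.

The cancellation which gave $D\Pi=0$ also gives
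\[
\partial\Sigma=\sum_{k\ge1}\ \sum_{\bS\text{ of length }k}(-1)^k(S_1,\dots,S_k)\times X(\bS).
\]
On the vertices of the term indexed by $\bS$, both $f_1$ and $f_2$ take values in the span of the $u_au_a^*$ with $a\in S_k$. This span has dimension at most $d$. So $\theta_{f_1,f_2}\partial\Sigma$ consists of dependent tuples, and Lemmas \ref{lem:theta} and \ref{lem:cocycle} give $\varphi(f_1\Sigma)=\varphi(f_2\Sigma)$.

Since $f_2$ ignores $\pi$, all tuples of $f_2\Sigma$ coming from $k<d$ have a repeated entry. For $k=d$, the numbers $\max S_1,\dots,\max S_d,\max E$ are distinct only when $\pi$ is the identity. That term is $(u_0u_0^*,\dots,u_du_d^*)$.
\end{proof}

\subsection{The value of the integral}\label{ss:integral}

It remains to integrate $\omega(\nu)$ for $\nu=\sum_{a\in E}x_au_au_a^*$. For $t=1$ and $n$ even the answer is the main theorem of \cite{BS}, reproved in \cite{Po,Ro}. Goncharov \cite{Go} evaluated his Grassmannian polylogarithm on this configuration for all $t$, and that function is compared with trace integrals in \cite{Ro}. So the value is not new. We give a direct calculation, which also fixes the constant.

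\paragraph{Step 1} \textit{Write out the integrand} \smallskip

\noindent By scale invariance we may put $x_0=1$ and integrate over $x_1,\dots,x_d>0$. With $\Gamma_{ab}=u_a^*\nu^{-1}u_b$ we have $\omega(\nu)=\Phi\,\dd x_1\cdots\dd x_d$, where
\[
\Phi=\sum_{\pi\in S_d}\sgn(\pi)\,\Gamma_{\pi(1)\pi(2)}\Gamma_{\pi(2)\pi(3)}\cdots\Gamma_{\pi(d)\pi(1)}.
\]

\paragraph{Step 2} \textit{Invert $\nu$} \smallskip

\noindent Extend $x_a$ to all $a\in\Z$ with period $2m$, and consider sequences satisfying
\begin{equation}\label{eq:rec}
f_a=f_{a+1}-f_{a-1}\quad(a\text{ even}),\qquad x_af_a=x_{a+1}f_{a+1}-x_{a-1}f_{a-1}\quad(a\text{ odd}).
\end{equation}
Put $(y_a,\psi_a)=(x_a,f_a)$ for odd $a$ and $(y_a,\psi_a)=(1/x_a,x_af_a)$ for even $a$. Then \eqref{eq:rec} reads $\psi_{a+1}=y_a\psi_a+\psi_{a-1}$. The transfer matrix over one period has positive entries and determinant $1$, so its eigenvalues are $\lambda>1$ and $\lambda^{-1}$. Let $\alpha,\beta$ be non-zero real solutions of \eqref{eq:rec} with $\alpha_{a+2m}=\lambda\alpha_a$ and $\beta_{a+2m}=\lambda^{-1}\beta_a$, and put $[a,b]=\alpha_a\beta_b-\beta_a\alpha_b$. By \eqref{eq:rec} we can scale $\beta$ so that
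\begin{equation}\label{eq:wronskian}
[a,a-1]=[a,a+1]=[a+1,a-1]=1/x_a\qquad\text{for all even }a.
\end{equation}

Fix $b\in E$. Let $\gamma_a=\alpha_a\beta_b$ for $a<b$ and $\gamma_a=\beta_a\alpha_b$ for $a>b$. Let $\gamma_b=\alpha_b\beta_b$ if $b$ is odd and $\gamma_b=\alpha_b\beta_b+1/x_b$ if $b$ is even. Put $j_a=x_a\gamma_a-\delta_{ab}$, with the Kronecker delta. Then
\[
\gamma_a=\gamma_{a+1}-\gamma_{a-1}\quad(a\text{ even}),\qquad j_a=j_{a+1}-j_{a-1}\quad(a\text{ odd}).
\]
This is \eqref{eq:rec} for $a\ne b$, and follows from \eqref{eq:wronskian} for $a=b$. By the first relation, the convergent sum $\sum_{k\in\Z}t^k\gamma_{a+2mk}$ equals $u_a^*w$ for a vector $w$ independent of $a$. The second relation says that $\nu w=u_b$. So this sum is $\Gamma_{ab}$. With $z=t/\lambda$, we obtain for $a,b\in E$
\begin{equation}\label{eq:green}
\Gamma_{ab}=\frac{\alpha_a\beta_b}{1-\bar z}+\frac{z\,\beta_a\alpha_b}{1-z}\quad(a<b),\qquad
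\Gamma_{ab}=\frac{\bar z\,\alpha_a\beta_b}{1-\bar z}+\frac{\beta_a\alpha_b}{1-z}\quad(a>b).
\end{equation}

\paragraph{Step 3} \textit{Factorize $\Phi$} \smallskip

\noindent Fix $z$, and use \eqref{eq:green} to regard $\Phi$ as a polynomial in independent pairs $(\alpha_a,\beta_a)$, $1\le a\le d$. It is homogeneous of degree $2$ in each pair. If the pairs $a$ and $a+1$ coincide, the $\Gamma$'s are unchanged by exchanging these two indices, so $\Phi=0$. Thus $[a,a+1]$ divides $\Phi$.

Replacing the indices $1,\dots,d$ by $2,\dots,d,d+2$, where $(\alpha_{d+2},\beta_{d+2})=(\lambda\alpha_1,\lambda^{-1}\beta_1)$, does not change $\Phi$. Indeed \eqref{eq:green} gives $\Gamma_{d+2,b}=\bar t\,\Gamma_{1b}$ and $\Gamma_{b,d+2}=t\,\Gamma_{b1}$, and a $d$-cycle is even. So $[d,d+2]$ divides $\Phi$ too. Comparing degrees,
\[
\Phi=c(z)\,[1,2][2,3]\cdots[d-1,d]\,[d,d+2].
\]

To find $c(z)$ we compare coefficients of $\prod_a\alpha_a\beta_a$. On the right the coefficient is $c(z)(\lambda^{-1}-\lambda)$. On the left we must choose the first term of \eqref{eq:green} in every factor, or the second term in every factor. We use two identities for the number $\operatorname{des}\pi$ of descents of a permutation:
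\[
\sum_{\pi\in S_{2n}}\sgn(\pi)z^{\operatorname{des}\pi}=(1-z)^n\sum_{\pi\in S_n}z^{\operatorname{des}\pi},\qquad
\sum_{\pi\in S_n}z^{1+\operatorname{des}\pi}=(1-z)^{n+1}\Li_{-n}(z).
\]
The first is proved in \cite{DF} and the second is Euler's. Rotate $\pi\in S_d$ so that $\pi(d)=d$. Its number of cyclic descents is then one more than the number of descents of its restriction to $\{1,\dots,2n\}$. So the first choice contributes $d\Li_{-n}(\bar z)$. Reversing $\pi$ multiplies its sign by $(-1)^n$, so the second choice contributes $(-1)^nd\Li_{-n}(z)$.

By \eqref{eq:wronskian} the product of the brackets equals $(-1)^{n+1}(x_2x_4\cdots x_{2n})^{-2}$. Therefore, as measures,
\begin{equation}\label{eq:density}
\Phi\,\dd x_1\cdots\dd x_d=(2n+1)\,\frac{\Li_{-n}(z)+(-1)^n\Li_{-n}(\bar z)}{\lambda-\lambda^{-1}}\,\dd y_1\cdots\dd y_d.
\end{equation}

\paragraph{Step 4} \textit{Change variables and integrate} \smallskip

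\noindent Allow $y_0$ to vary for a moment. By the Perron--Frobenius theorem there is, up to scale, exactly one positive solution $\psi$ which is multiplied by a constant over each period, and the constant is $\lambda$. Put $r_a=\psi_{a+1}/\psi_a$. Then
\[
y_a=r_a-1/r_{a-1},\qquad\lambda=r_0r_1\cdots r_d,
\]
and $r\mapsto y$ is a bijection from the positive periodic sequences with all $r_{a-1}r_a>1$ to the positive periodic sequences. The Jacobian matrix of $y$ with respect to $\log r$ is cyclic bidiagonal, with determinant $\lambda-\lambda^{-1}$.

Let $l_a=\log(r_{a-1}r_a)$. Then $l_0=l_1-l_2+\dots+l_d$ and $\log y_0=\log r_0+\log(1-e^{-l_0})$. So the change from $\log r$ to $(\log y_0,l_1,\dots,l_d)$ has Jacobian $1$. On $y_0=1$ we get
\[
\dd y_1\cdots\dd y_d=(\lambda-\lambda^{-1})\,\dd l_1\cdots\dd l_d.
\]
The region of integration is given by $l_a>0$ and $l_2+l_4+\dots+l_{2n}<l_1+l_3+\dots+l_d=L$, where $L=\log\lambda$. For fixed $L$ it is a product of two simplices, each of volume $L^n/n!$. Integrating term by term, which is allowed by absolute convergence, we have
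\[
\int_0^\infty\Li_{-n}(te^{-L})\,\frac{L^{2n}}{(n!)^2}\,\dd L=\frac{(2n)!}{(n!)^2}\Li_{n+1}(t).
\]
Together with \eqref{eq:density}, this proves the following.

\begin{prop}\label{prop:value}
We have $\varphi(u_0u_0^*,\dots,u_du_d^*)=c_n\mathcal L_n(t)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $R$ be an $A_t$-algebra with a weight system. A homomorphism $\sigma\colon R\to\C$ carries the cycle \eqref{eq:Z} to the cycle built over $\C$ from $\sigma t$ and the image of the weight system. Propositions \ref{prop:reduction} and \ref{prop:value} give $\varphi(\sigma Z)=c_n\mathcal L_n(\sigma t)$. This proves (i).

For (ii) take $R=A_t\otimes\Z[\eta]$, with the weight system of Example \ref{ex:pisot}. It is free of rank $d$ over $A_t$, so we have a homomorphism $GL_m(R)\to GL_{md}(A_t)$. After an embedding $\sigma\colon A_t\to\C$, it becomes conjugate to the block sum of the $d$ extensions of $\sigma$ to $R$. Hence the image of $Z/d$ has the required values.
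\end{proof}

\appendix
\section{Computational aspects}\label{app}

For cycles other than ours, $\varphi$ has to be found numerically. The series of \cite[Theorem 5.4]{CMSS} requires a certain matrix to have norm less than $1$. After rescaling, its rate of convergence deteriorates with the condition numbers of the matrices, and the algorithm of \cite[Appendix A]{CMSS} is exponential in the number of terms. A dyadic subdivision of the simplex avoids these problems.

Let $h_0,\dots,h_d$ be any positive definite hermitian $N\times N$ matrices. Choose an integer $K\ge0$ with $d\cdot h_i\le2^Kh_a$ for all $i,a$. Divide $\Delta^d$ into the $d+1$ regions on which a given $x_a$ is the largest coordinate. Scaling $x_a$ to $1$ turns such a region into a cube $[0,1]^d$. Cut each of its edges at $2^{-K},\dots,2^{-1}$. This gives $(d+1)(K+1)^d$ boxes in all.

For a box $\mathcal B=\prod_{i\ne a}[c_i-w_i,c_i]$, let $\nu_{\mathcal B}=h_a+\sum_{i\ne a}c_ih_i$. Let $U_1,\dots,U_d$ be the matrices $w_i\nu_{\mathcal B}^{-1}h_i$ with $i\ne a$, in order. Put $A=\sum s_iU_i$ and
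\[
a_k(\mathcal B)=(-1)^a\sum_{\pi\in S_d}\sgn(\pi)\sum_{k_1+\dots+k_d=k}\int_{[0,1]^d}\Tr\big(A^{k_1}U_{\pi(1)}\cdots A^{k_d}U_{\pi(d)}\big)\,\dd s.
\]

\begin{thm}\label{thm:series}
For every $M\ge1$,
\[
\Big|\varphi(h_0,\dots,h_d)-\sum_{\mathcal B}\sum_{k<M}a_k(\mathcal B)\Big|\le(d+1)!\,(2K+2)^d\,N\,(2/3)^M.
\]
For fixed $d$ and matrices with entries in $\Q(i)$, the value of $\varphi$ can be computed to within $2^{-b}$ in time polynomial in $b$ and the length of the input.
\end{thm}

\begin{proof}
On $\mathcal B$ put $x_i=c_i-w_is_i$, renumbering the $s_i$ like the $U_i$. Then $\nu=\nu_{\mathcal B}(1-A)$, and the chart $x_a=1$ has orientation $(-1)^a$. Expanding each factor $(1-A)^{-1}$ of $\omega(\nu)$ as a geometric series produces $\sum_ka_k(\mathcal B)$.

We have $w_i=c_i/2$, except for the lowest interval, where $w_i=c_i=2^{-K}$. The choice of $K$ therefore gives $\sum w_ih_i\le\frac12\nu_{\mathcal B}$. After conjugation by $\nu_{\mathcal B}^{1/2}$, the $U_i$ are positive semidefinite with sum at most $\frac12$. So $A$ and the $U_i$ have spectral norm at most $\frac12$, and
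\[
|a_k(\mathcal B)|\le d!\,N\,2^{-d-k}\binom{k+d-1}{d-1}.
\]
For $k\ge M$ we have $2^{-k}\le(2/3)^M(3/4)^k$, and $\sum_k\binom{k+d-1}{d-1}(3/4)^k=4^d$. Summing over the boxes gives the bound.

The terms with $k<M$ are obtained by multiplying matrix power series in $s_1,\dots,s_d$ truncated below degree $M$, and integrating monomials. Each truncated series has at most $M^d$ coefficients. For entries in $\Q(i)$, the integer $K$ and the bit lengths of the $U_i$ are polynomial in the length of the input. Clearing a common denominator shows that the coefficients have bit length polynomial in these quantities and $M$. By the bound it suffices to take $M=O(b+\log N+\log(K+2))$.
\end{proof}

\begin{remark}\label{rmk:jacobian}
In \cite[\S5.2, Step 2]{CMSS} the form is pulled back to new coordinates and then also multiplied by the Jacobian, which the pull-back already contains. In the notation of that paper, this changes the denominators $|\mathbf m|+n-1$ into $|\mathbf m|+2n-2$. The series stated there must be corrected accordingly before it is compared with $\varphi$.
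\end{remark}

\end{document}
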